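\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks[4]
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Stable critical points for the Straley potential]{On the symmetry of stable critical points for the Onsager functional with Straley potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Onsager free energy on $SO(3)$ with Straley's potential, the standard mean-field model of biaxial nematic liquid crystals. For all values of the three coupling constants, we prove that the order tensors of every stable critical point have a common eigenframe. This is the $D_{2h}$ case of the conjecture on the transmission of symmetry in [J. Xu, P. Zhang, Commun. Math. Sci. 15 (2017), 185--195], and it justifies the description of biaxial phases by four scalar order parameters. We also describe the kernel of the second variation, and we disprove the polar ($C_{2v}$) case of the conjecture. The proof integrates out the rotation about one molecular axis, which turns the off-diagonal part of the mean field into an Ising model on a triangle, and then compares the three choices of axis.
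\end{abstract}
\maketitle

\section{Introduction}
Let $P=(m_1,m_2,m_3)\in SO(3)$ be the orientation of a rigid molecule, and let $\ud P$ be the Haar probability measure. This paper is about the stable critical points of
\begin{align}\label{energy}
\mathcal{A}[f]=\int f\log f\,\ud P-\frac12\sum_{i=1}^3\alpha_i\iint\Big((m_i\cdot m_i')^2-\frac13\Big)f(P)f(P')\,\ud P\,\ud P',
\end{align}
where $f$ is a probability density on $SO(3)$ and $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in\mathbb{R}^3$ is arbitrary. In terms of the \emph{order tensors}
\begin{align*}
Q_i=Q_i[f]=\int\Big(m_i\otimes m_i-\frac13\Id\Big)f\,\ud P,\qquad Q_1+Q_2+Q_3=0,
\end{align*}
the interaction energy is $-\frac12\sum\alpha_i|Q_i|^2$. By a \emph{critical point} we mean a solution of the Euler--Lagrange equation
\begin{align}\label{eq:EL}
f(P)=\frac1Z\exp\Big(\sum_{i=1}^3m_i^TA_im_i\Big),\qquad A_i=\alpha_iQ_i[f],
\end{align}
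with $Z$ a normalizing constant. Every quadratic form on the plane $\Lambda=\{y\in\mathbb{R}^3:y_1+y_2+y_3=0\}$ can be written as
\begin{align*}
\mathcal{C}(y)=\alpha_1y_1^2+\alpha_2y_2^2+\alpha_3y_3^2,
\end{align*}
so \eqref{energy} includes every linear combination of $|Q_1|^2$, $|Q_2|^2$ and $Q_1:Q_2$. We call $\alpha$ \emph{attractive} if $\mathcal{C}$ is positive definite on $\Lambda$.

For $\alpha_2=\alpha_3=0$ the molecules are rods, and \eqref{energy} is the Onsager functional with Maier--Saupe potential. Its critical points are axisymmetric and have been classified \cite{FS,LZZ}; see \cite{Bal} for a short proof of the symmetry. Guan, Wang and Zhao \cite{GWZ} treated rods in higher dimensions. There, critical points need not be axisymmetric, but the stable ones are.

The full functional describes molecules with the symmetry $D_{2h}$ of a brick. It goes back to Freiser \cite{Fre} and Straley \cite{Str}, who predicted the biaxial nematic phase with it. Its phase diagram has been computed in detail \cite{Str,SVD,BVG} under the hypothesis that $Q_1$ and $Q_2$ commute, so that after a rotation
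\begin{align}\label{ansatz}
Q_i=s_i\Big(e_1\otimes e_1-\frac13\Id\Big)+b_i\big(e_2\otimes e_2-e_3\otimes e_3\big),\qquad i=1,2.
\end{align}
We call a critical point \emph{orthorhombic} if its order tensors commute, and \emph{diagonal} if they have the form \eqref{ansatz}. A diagonal critical point satisfies $f(J_kP)=f(P)$ for $k=1,2,3$, where $J_k$ is the rotation by $\pi$ about $e_k$. The phase then has at least the symmetry of the molecule. The hypothesis is known to hold in the following cases.

\begin{proposition}[\cite{XZ2}]\label{prop:XZ}
All critical points of $\mathcal{A}$ are orthorhombic if\\
(i) $\alpha$ is not attractive, or\\
(ii) $\alpha$ is attractive and $\alpha_1+\frac{\alpha_2\alpha_3}{\alpha_2+\alpha_3}\le2$.
\end{proposition}

We use only (i), and prove it in the Appendix. Since $\alpha$ is proportional to the inverse temperature, condition (ii) fails for every attractive interaction at low temperature. Xu and Zhang \cite{XZ1,XZ2} conjectured that no restriction is needed: for molecules with symmetry $D_{2h}$ or $C_{2v}$, a homogeneous phase, that is, a local minimizer, should never break the molecular symmetry. For the functionals considered here this amounts to a common eigenframe of $Q_1$ and $Q_2$.

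We prove the conjecture for $D_{2h}$ and disprove it for $C_{2v}$. Let
$$V=\Big\{\phi\in L^2(SO(3)):\ \int\phi\,\ud P=0\Big\}.$$
The second variation at a critical point $f_0$ is the self-adjoint operator $\mathcal{H}_{f_0}$ on $V$ with
\begin{align}\label{def:H}
(\mathcal{H}_{f_0}\phi,\phi)_{L^2}=\int\frac{\phi^2}{f_0}\,\ud P-\sum_{i=1}^3\alpha_i\big|Q_i[\phi]\big|^2.
\end{align}
\begin{definition}
We say that a critical point $f_0$ is stable if the form \eqref{def:H} is nonnegative on $V$.
\end{definition}

\begin{theorem}\label{thm:1}
For every $\alpha\in\mathbb{R}^3$, every stable critical point of $\mathcal{A}$ is orthorhombic.
\end{theorem}

\begin{remark}\label{rem:1}
Every $L^1$-local minimizer is a stable critical point. The model therefore has no monoclinic or triclinic phase, not even a metastable one. The same holds for the bulk energy $\min\{\mathcal{A}[f]:Q_i[f]=Q_i\}$ of the two-tensor theory in \cite{LX}. In contrast with rods in $\mathbb{R}^3$, stability cannot be dropped: for $\alpha_1=\alpha_2=\alpha_3>5$ there are critical points with $Q_1Q_2\ne Q_2Q_1$. See the Appendix.
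\end{remark}

We turn to the kernel of $\mathcal{H}_{f_0}$ at a diagonal critical point. The operator preserves the splitting $V=V_0\oplus V_1\oplus V_2\oplus V_3$, where functions in $V_0$ are invariant under all three maps $P\mapsto J_kP$, and functions in $V_k$ are invariant under the $k$-th map and odd under the other two. Let $\mathcal{R}_k$ be the derivative along left rotations about $e_k$. Then $\mathcal{R}_kf_0\in V_k\cap\Ker\mathcal{H}_{f_0}$. We call $f_0$ \emph{biaxial} if none of these three functions vanishes identically, and we set
$$V^\top=\operatorname{span}\{\mathcal{R}_1f_0,\mathcal{R}_2f_0,\mathcal{R}_3f_0\}.$$
The derivation of biaxial hydrodynamics in \cite{LX} assumes a biaxial minimizer and rests on the kernel of the Hessian there.

\begin{theorem}\label{thm:2}
(i) If $f_0\not\equiv1$ is a stable diagonal critical point, then $V_k\cap\Ker\mathcal{H}_{f_0}$ has dimension at most one for $k=1,2,3$. In particular, if $f_0$ is biaxial,
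$$\Ker\mathcal{H}_{f_0}=V^\top\oplus\big(V_0\cap\Ker\mathcal{H}_{f_0}\big).$$
(ii) Let $\alpha=\beta\hat\alpha$ with $\hat\alpha$ attractive. For $\beta>\beta_0(\hat\alpha)$ there is exactly one stable critical point $f_0$ up to rotation. It is biaxial, $\Ker\mathcal{H}_{f_0}=V^\top$, and there is $c_0=c_0(\alpha)>0$ such that
$$(\mathcal{H}_{f_0}\phi,\phi)_{L^2}\ge c_0\|\phi\|_{L^2}^2\qquad\text{for all }\phi\in V\text{ orthogonal to }V^\top.$$
\end{theorem}

By (i), a branch of biaxial states can lose stability only through a perturbation of the four parameters in \eqref{ansatz}.

Molecules with symmetry $C_{2v}$, such as bent-core molecules, have a polar axis $m_1$. Their free energy in \cite{XZ1,XZ2} is
\begin{align*}
\mathcal{A}_\gamma[f]=\mathcal{A}[f]-\frac\gamma2|p|^2,\qquad p=\int m_1f\,\ud P.
\end{align*}

\begin{theorem}\label{thm:3}
There is a nonempty open set of $(\alpha,\gamma)\in\mathbb{R}^4$ for which every global minimizer of $\mathcal{A}_\gamma$ satisfies $p\times Q_1p\ne0$ and $Q_1Q_2\neq Q_2Q_1$. In particular, these minimizers have no two-fold axis.
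\end{theorem}

\begin{remark}
For $\gamma\le1$ every critical point of $\mathcal{A}_\gamma$ has $p=0$ \cite{XZ1}. If it is stable for $\mathcal{A}_\gamma$, it is stable for $\mathcal{A}$, as one sees by splitting $\phi$ into its even and odd parts under $(m_1,m_2,m_3)\mapsto(-m_1,-m_2,m_3)$. So Theorem \ref{thm:1} proves the $C_{2v}$ conjecture for $\gamma\le1$. The coefficients in Theorem \ref{thm:3} are not attractive, and we do not decide the case of attractive $\alpha$ with $\gamma>1$.
\end{remark}

In Section \ref{sec:reduction} we reduce \eqref{eq:EL} to the distribution of one molecular axis. The failure of commutativity is then measured by three numbers $x_1,x_2,x_3$, which act as Ising couplings between the signs of the coordinates of that axis. Section \ref{sec:offdiag} shows that stability forces $x_1x_2x_3\ge0$, that at most one $x_i$ can then be nonzero, and that a single nonzero $x_i$ imposes an ordering of eigenvalues. In Section \ref{sec:proof} we show that the orderings obtained from the three axes are incompatible, and we prove the other two theorems. Averaging over sign changes was used for this problem in \cite{XZ1,XZ2}. Integration by parts along a rotation, and the exchange of two coordinates in Lemma \ref{lem:compare}, follow Ball \cite{Bal}.

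{\bf Notations}: $\av{\cdot}$ and $\Var$ are the mean and the variance under $f_0\,\ud P$. For matrices, $S:T=\operatorname{tr}(S^TT)$ and $|S|^2=S:S$. When $i,j,k$ appear together in Sections \ref{sec:reduction} and \ref{sec:offdiag}, they are a permutation of $1,2,3$. A function of $n\in\mathbb{S}^2$ is called \emph{even} if it depends only on $(n_1^2,n_2^2,n_3^2)$. We write $Y_i=n_jn_k$ and $L_{jk}=n_k\partial_j-n_j\partial_k$.

\section{Reduction to one molecular axis}\label{sec:reduction}

In this section and the next, $\alpha$ is attractive and $f_0$ is a critical point. We may permute the $m_i$ together with the $\alpha_i$, changing the sign of one $m_i$ if the permutation is odd. We call this a choice of \emph{labelling}. We may also conjugate all the $Q_i$ by any $R\in O(3)$, since one of $\pm R$ is a rotation.

Fix a labelling and put $n=m_1$. Since $\alpha_2+\alpha_3=\mathcal{C}(0,1,-1)>0$, we can define
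\begin{align*}
c=\alpha_1+\frac{\alpha_2\alpha_3}{\alpha_2+\alpha_3},\qquad \mu=\frac{\alpha_2-\alpha_3}{\alpha_2+\alpha_3}.
\end{align*}
Completing the square gives
\begin{align}\label{eq:square}
\mathcal{C}(y)=c\,y_1^2+\frac{(\alpha_2y_2-\alpha_3y_3)^2}{\alpha_2+\alpha_3}\qquad\text{for }y\in\Lambda,
\end{align}
so $c>0$. Let
$$A=A_1-\tfrac12(A_2+A_3),\qquad B=A_2-A_3.$$
The $Q_i$ are trace free with sum zero, and $\sum m_i\otimes m_i=\Id$. Hence
\begin{gather}
\sum_{i=1}^3m_i^TA_im_i=n^TAn+\frac12\big(m_2^TBm_2-m_3^TBm_3\big),\label{eq:field}\\
cQ_1=A+\frac\mu2B,\qquad Q_2-Q_3=\mu Q_1+\frac{2}{\alpha_2+\alpha_3}B.\label{eq:QAB}
\end{gather}
Thus $f_0$ is orthorhombic if and only if $AB=BA$. Exchanging $m_2$ and $m_3$ preserves $A$ and $c$, and changes the signs of $B$ and $\mu$.

Choose any orthonormal frame in which
$$B=\diag(\lambda_1,\lambda_2,\lambda_3),\qquad\lambda_1\ge\lambda_2\ge\lambda_3,$$
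and denote the entries of $A$ in this frame by $a_i=e_i^TAe_i$ and $x_i=e_j^TAe_k$.

\begin{lemma}\label{lem:marginal}
The density of $n$ on $\mathbb{S}^2$ is $g=w\exp(2\sum x_iY_i)$, where $w$ is smooth, positive and even. There are bounded even functions $\ell_1,\ell_2,\ell_3$ such that
\begin{gather}
c\av{Y_i}=x_i,\qquad \av{\ell_iY_i}=\mu\av{Y_i},\label{eq:offdiag}\\
L_{jk}\log w=\big[2(a_j-a_k)+(\lambda_j-\lambda_k)\ell_i\big]Y_i.\label{eq:Lw}
\end{gather}
They satisfy $|\ell_2|<1$. If $B\ne0$, then $\ell_1>0>\ell_3$ almost everywhere.
\end{lemma}
\begin{proof}
Let $\Pi=\Id-n\otimes n$. Let $\bar\lambda\pm\delta$, with $\delta\ge0$, be the eigenvalues of $\Pi B\Pi$ on $n^\perp$, and let $v_\pm$ be orthonormal eigenvectors. From the trace and the determinant,
$$\bar\lambda=-\frac12n^TBn,\qquad \delta^2=\bar\lambda^2-\big(\lambda_2\lambda_3n_1^2+\lambda_1\lambda_3n_2^2+\lambda_1\lambda_2n_3^2\big).$$
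Write $m_2=\cos\theta\,v_++\sin\theta\,v_-$. Under Haar measure $\theta$ is uniform given $n$, and the last term of \eqref{eq:field} equals $\delta\cos2\theta$. Integrating over $\theta$ gives the stated form of $g$, with
$$w=\mathrm{const}\cdot I_0(\delta)\exp\Big(\sum a_in_i^2\Big),\qquad I_r(\delta)=\frac1{2\pi}\int_0^{2\pi}e^{\delta\cos\theta}\cos r\theta\,\ud\theta.$$
This function is smooth because $I_0$ is a power series in $\delta^2$.

Put $\varrho=I_1(\delta)/(\delta I_0(\delta))$, with $\varrho=\frac12$ at $\delta=0$. Then $\varrho>0$ and $\varrho\delta<1$. Define
$$\ell_i=\varrho\,(\lambda_i-\bar\lambda).$$
The conditional mean of $m_2\otimes m_2-m_3\otimes m_3$ given $n$ is
$$\varrho\delta\,(v_+\otimes v_+-v_-\otimes v_-)=\varrho\,(\Pi B\Pi-\bar\lambda\Pi).$$
Its $(j,k)$ entry is $\varrho(-\lambda_j-\lambda_k-\bar\lambda)Y_i=\ell_iY_i$. So the off-diagonal entries of \eqref{eq:QAB} are the equations \eqref{eq:offdiag}. Next, $L_{jk}\delta^2=2(\lambda_j-\lambda_k)(\lambda_i-\bar\lambda)Y_i$ and $L_{jk}\log I_0(\delta)=\frac\varrho2L_{jk}\delta^2$, which gives \eqref{eq:Lw}.

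Finally, eigenvalues interlace: $\lambda_1\ge\bar\lambda+\delta\ge\lambda_2\ge\bar\lambda-\delta\ge\lambda_3$. Therefore
$$\ell_1\ge\varrho\delta,\qquad|\ell_2|\le\varrho\delta,\qquad\ell_3\le-\varrho\delta.$$
If $B\neq0$, the polynomial $\delta^2$ is positive at $n=e_2$, and so it is positive almost everywhere on $\mathbb{S}^2$.
\end{proof}

Given $|n_1|,|n_2|,|n_3|$, the signs of the $n_j$ form an Ising model on a triangle, whose correlations are explicit.

\begin{lemma}\label{lem:ising}
Let $\tau_i=\tanh(2x_i|Y_i|)$. For every bounded even function $\vartheta$,
\begin{align}\label{eq:ising}
\av{\vartheta Y_i}=\Big\langle\vartheta\,|Y_i|\,\frac{\tau_i+\tau_j\tau_k}{1+\tau_1\tau_2\tau_3}\Big\rangle.
\end{align}
\end{lemma}
\begin{proof}
Condition on $|n_1|,|n_2|,|n_3|$, all nonzero. The signs $\varepsilon_i$ of the $Y_i$ run over the four triples with $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Their probabilities are proportional to
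$$\prod_{i=1}^3(1+\tau_i\varepsilon_i)=1+\tau_1\tau_2\tau_3+\sum_{i=1}^3(\tau_i+\tau_j\tau_k)\varepsilon_i.$$
The functions $1,\varepsilon_1,\varepsilon_2,\varepsilon_3$ are orthogonal on these four triples, and \eqref{eq:ising} follows.
\end{proof}

Stability enters the proof of Theorem \ref{thm:1} only through the next lemma.

\begin{lemma}\label{lem:stable}
Let $f_0$ be stable. For every symmetric trace free matrix $S$,
\begin{align}\label{eq:var}
c\Var(n^TSn)\le|S|^2.
\end{align}
The two largest eigenvalues $\sigma_1\ge\sigma_2$ of $\av{n\otimes n}$ satisfy $c\,\sigma_1\sigma_2\le1$.
\end{lemma}
\begin{proof}
Let $\psi=n^TSn$ with $S\neq0$, and $\phi=f_0(\psi-\av\psi)$. Both $\int\phi^2/f_0$ and $Q_1[\phi]:S$ equal $\Var\psi$. Each entry of the triple $(Q_i[\phi])_i$ lies in $\Lambda$. Hence \eqref{def:H} and \eqref{eq:square} give
$$\Var\psi\ge c\,|Q_1[\phi]|^2\ge c\,(\Var\psi)^2/|S|^2,$$
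which is \eqref{eq:var}. Let $\xi,\eta$ be the components of $n$ along orthonormal eigenvectors for $\sigma_1,\sigma_2$. The forms $\xi^2-\eta^2$ and $2\xi\eta$ both have $|S|^2=2$, so
$$\frac4c\ge\Var(\xi^2-\eta^2)+\Var(2\xi\eta)=\av{(\xi^2+\eta^2)^2}-(\sigma_1-\sigma_2)^2\ge4\sigma_1\sigma_2.$$
The last step is Jensen's inequality.
\end{proof}

\section{Off-diagonal entries of the mean field}\label{sec:offdiag}

We first exclude the frustrated case $x_1x_2x_3<0$, in which the correlations in \eqref{eq:ising} have no fixed sign. This needs two elementary inequalities.

\begin{lemma}\label{lem:matrix}
Let $\Sigma$ be a symmetric $3\times3$ matrix of trace one with eigenvalues $\sigma_1\ge\sigma_2\ge\sigma_3\ge0$. If all its off-diagonal entries are at most $-b<0$, then $\sigma_1\sigma_2\ge\frac43b$.
\end{lemma}
\begin{proof}
Write $\Sigma-\sigma_3\Id=r_1\,u\otimes u+r_2\,v\otimes v$, with $u,v$ orthonormal and $r_i=\sigma_i-\sigma_3$. Testing this matrix with $(1,1,1)$ gives $r:=r_1+r_2\ge6b$. There are $j\ne k$ with $u_ju_k\ge0$. For these indices $r_2v_jv_k\le-b$, and since $|v_jv_k|\le\frac12$ we get $r_1\ge r_2\ge2b$. Hence $r_1r_2\ge2b(r-2b)\ge\frac43br$. As $r+3\sigma_3=1$, we conclude that $\sigma_1\sigma_2\ge r_1r_2+\sigma_3r\ge\frac43br+4b\sigma_3=\frac43b$.
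\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $h_1,h_2,h_3>0$ with $h_1\ge\frac23h_2h_3$, and put
$$t_i=\tanh h_i,\qquad\rho_i=\frac{t_i-t_jt_k}{1-t_1t_2t_3}.$$
Then for all $\kappa_2,\kappa_3>0$,
\begin{align}\label{eq:W}
W:=\kappa_2^2h_2(h_2-\rho_2)+\kappa_3^2h_3(h_3-\rho_3)+2\kappa_2\kappa_3h_2h_3\rho_1>0.
\end{align}
\end{lemma}
\begin{proof}
We have $\rho_i\le t_i<h_i$, so the claim holds if $\rho_1\ge0$. Let $\rho_1<0$. Then
$$W\ge\kappa_2^2h_2(h_2-\rho_2+h_3\rho_1)+\kappa_3^2h_3(h_3-\rho_3+h_2\rho_1).$$
Put $z_i=h_it_i$. By symmetry it suffices to prove the positivity of
$$F:=(1-t_1t_2t_3)(h_2-\rho_2+h_3\rho_1)=h_2-t_2-t_2z_3+t_1\big(t_3+h_3-z_2t_3\big).$$

From $t_1<t_2t_3$ we get $h_1<\min(h_2,h_3)$, and so $h_2,h_3<\frac32$. In particular $z_2<\frac32$, and the last bracket is positive. Since $\tanh$ is concave and $\frac23h_3<1$,
$$t_1\ge\tanh\big(\tfrac23h_3h_2\big)\ge\tfrac23h_3t_2.$$
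We also have $h_i\ge t_i(1+z_i/3)$. Indeed, for $t=\tanh h$ and $h>0$,
$$h\Big(1-\frac{t^2}3\Big)=t+\sum_{r\ge2}\Big(\frac1{2r+1}-\frac1{6r-3}\Big)t^{2r+1}\ge t.$$
These bounds give
$$\frac F{t_2}\ge\frac{z_2}3-z_3+\frac23\Big(2z_3+\frac{z_3^2}3-z_2z_3\Big)=\frac{z_2+z_3}3+\frac29z_3^2-\frac23z_2z_3.$$
The right side is affine in $z_2$. It is positive at $z_2=0$ and equals $\frac29(z_3-\frac32)^2$ at $z_2=\frac32$. Hence it is positive for $0<z_2<\frac32$.
\end{proof}

\begin{proposition}\label{prop:frustration}
If $f_0$ is stable, then $x_1x_2x_3\ge0$.
\end{proposition}
\begin{proof}
Suppose $x_1x_2x_3<0$. Reversing a basis vector changes the signs of two of the $x_i$, so we may assume that all three are negative. The order of the $\lambda_i$ is not used in this proof, and we number the axes so that $|x_1|\ge|x_2|\ge|x_3|$.

By \eqref{eq:offdiag}, Lemma \ref{lem:matrix} applies to $\av{n\otimes n}$ with $b=|x_3|/c$. Together with Lemma \ref{lem:stable} it gives $|x_3|\le\frac34c\,\sigma_1\sigma_2\le\frac34$. Put $\chi_i=2x_iY_i$ and $h_i=|\chi_i|$. Since $Y_2Y_3=n_1^2Y_1$,
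$$h_2h_3=2n_1^2\,\frac{|x_2x_3|}{|x_1|}\,h_1\le\frac32h_1.$$
So Lemma \ref{lem:pointwise} applies at almost every $n$. In its notation $\tau_i=-t_i$, and \eqref{eq:ising} gives
$$\av{\chi_i}=\av{h_i\rho_i},\qquad\av{\chi_2\chi_3}=-\av{h_2h_3\rho_1}.$$

Take $\kappa_i=x_i^{-2}$ and $\psi=\kappa_2\chi_2-\kappa_3\chi_3$. Then $\psi=n^TSn$, where $S$ is trace free and $|S|^2=2\kappa_2+2\kappa_3$. By \eqref{eq:offdiag}, $\kappa_i\av{\chi_i}=2/c$. Thus $\av\psi=0$ and $|S|^2/c=\kappa_2^2\av{\chi_2}+\kappa_3^2\av{\chi_3}$. With $W$ as in \eqref{eq:W}, we obtain
$$\Var\psi-\frac{|S|^2}c=\av{W}>0,$$
which contradicts \eqref{eq:var}.
\end{proof}

Without frustration, the correlations in \eqref{eq:ising} can be made nonnegative. This is the simplest case of Griffiths' inequality \cite{Gri}, and it allows us to use the opposite signs of $\ell_1$ and $\ell_3$.

\begin{proposition}\label{prop:one}
If $f_0$ is stable and not orthorhombic, then exactly one $x_i$ is nonzero, and $\lambda_1>\lambda_2>\lambda_3$.
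\end{proposition}
\begin{proof}
Since $AB\neq BA$, we have $B\ne0$ and some $x_i\neq0$. Suppose that at least two of the $x_i$ are nonzero. By Proposition \ref{prop:frustration}, after reversing basis vectors we have $x_1,x_2,x_3\ge0$. Then $\tau_i+\tau_j\tau_k>0$ almost everywhere, for each $i$. Lemmas \ref{lem:marginal} and \ref{lem:ising} give
$$\av{Y_1}>0,\qquad\av{Y_3}>0,\qquad\av{\ell_1Y_1}>0>\av{\ell_3Y_3}.$$
By \eqref{eq:offdiag}, $\mu$ is both positive and negative, which is absurd. So exactly one $x_i$ is nonzero, and this holds in every ordered eigenframe of $B$.

Suppose that $B$ has a double eigenvalue, and let $v$ be a unit eigenvector for the simple one. The projection of $Av$ on $v^\perp$ is nonzero, since otherwise $AB=BA$. Take a basis of $v^\perp$ whose vectors both make the angle $\pi/4$ with this projection. In the resulting frame two of the $x_i$ are nonzero, a contradiction.
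\end{proof}

\begin{proposition}\label{prop:mono}
Let $f_0$ be stable and not orthorhombic. Then $Q_1,Q_2,Q_3$ have a common unit eigenvector $e$, which is unique up to sign. For every labelling,\\
(i) $e^TBe$ is the largest or the smallest eigenvalue of $B$;\\
(ii) $e^TAe$ is not the largest eigenvalue of $A$.
\end{proposition}
\begin{proof}
Let $x_i$ be the only nonzero entry; we may assume $x_i>0$. Then $e=e_i$ is an eigenvector of $A$ and $B$, hence of all the order tensors. A second independent common eigenvector would make them commute.

Both claims are unchanged when $m_2$ and $m_3$ are exchanged, so we may assume $\mu\ge0$. If $i=3$, then \eqref{eq:ising} gives $\av{Y_3}>0>\av{\ell_3Y_3}$, contrary to \eqref{eq:offdiag}. Thus $i\in\{1,2\}$. Put
$$Y=Y_{3-i},\qquad x=x_2-x_1.$$
Since $L_{12}Y_1=-Y_2$, $L_{12}Y_2=Y_1$ and $L_{12}Y_3=n_2^2-n_1^2$, we find from \eqref{eq:QAB}--\eqref{eq:Lw} that
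\begin{gather*}
L_{12}\log g=\big[2(a_1-a_2)+(\lambda_1-\lambda_2)\ell_3\big]Y_3+2xY,\\
\av{L_{12}Y_3}=-\frac1c\Big(a_1-a_2+\frac\mu2(\lambda_1-\lambda_2)\Big),\qquad\av{L_{12}Y}=-\frac xc.
\end{gather*}
The integral of $L_{12}(\psi g)$ over $\mathbb{S}^2$ vanishes for smooth $\psi$. Taking $\psi=Y_3$ and $\psi=Y$, we obtain
\begin{align}\label{eq:system}
H\begin{pmatrix}a_1-a_2\\ x\end{pmatrix}=(\lambda_1-\lambda_2)\begin{pmatrix}\av{\ell_3Y_3^2}-\frac{\mu}{2c}\\[2pt] \av{\ell_3YY_3}\end{pmatrix},
\end{align}
where
$$H=\begin{pmatrix}\frac1c-2\av{Y_3^2}&-2\av{YY_3}\\[2pt]-2\av{YY_3}&\frac1c-2\av{Y^2}\end{pmatrix}.$$

Now $YY_3=n_i^2Y_i$, so \eqref{eq:ising} gives $\av{YY_3}>0>\av{\ell_3YY_3}$. Both components of the right side of \eqref{eq:system} are therefore negative. Since $\av Y=\av{Y_3}=0$, inequality \eqref{eq:var} for linear combinations of $Y_3$ and $Y$ says that $H$ is positive semidefinite. So $\det H\ge0$, and the adjugate of $H$ has nonnegative diagonal entries and positive off-diagonal entries. Multiplying \eqref{eq:system} by the adjugate shows that $(a_1-a_2)\det H<0$ and $x\det H<0$. Hence $a_1<a_2$ and $x<0$. The second inequality means that $e=e_1$, which proves (i). The first then proves (ii).
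\end{proof}

The last lemma of this section is needed only for Theorem \ref{thm:2}.

\begin{lemma}\label{lem:compare}
Suppose that $x_1=x_2=x_3=0$, and that $2(a_j-a_k)+(\lambda_j-\lambda_k)\ell_i>0$ almost everywhere. Then $\av{Y_k^2}>\av{Y_j^2}$.
\end{lemma}
\begin{proof}
Here $g=w$ is even. By \eqref{eq:Lw}, on almost every circle $n_i=\mathrm{const}$ it is a strictly increasing function of $n_j^2$. Let $n^*$ be obtained from $n$ by exchanging $n_j$ and $n_k$. Then
$$\av{Y_k^2}-\av{Y_j^2}=\frac12\int_{\mathbb{S}^2}n_i^2(n_j^2-n_k^2)\big(g(n)-g(n^*)\big)\,\ud n,$$
and the integrand is positive almost everywhere.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:1}}
By Proposition \ref{prop:XZ}(i) we may assume that $\alpha$ is attractive. Suppose that $f_0$ is stable and not orthorhombic, and let $e$ be given by Proposition \ref{prop:mono}. Choose the labelling so that
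\begin{align}\label{eq:label}
e^TA_1e\ge e^TA_2e,\qquad e^TA_1e\ge e^TA_3e.
\end{align}
Up to sign, $A_1-A_2$ and $A_1-A_3$ are the matrices $B$ of two other labellings. By Proposition \ref{prop:mono}(i), $e$ belongs to an extreme eigenvalue of each. These matrices are trace free, and the eigenvalue is nonnegative by \eqref{eq:label}, so it is the largest one in both cases. Then $e$ also belongs to the largest eigenvalue of
$$A=\tfrac12(A_1-A_2)+\tfrac12(A_1-A_3).$$
This contradicts Proposition \ref{prop:mono}(ii).\qed

\subsection{Proof of Theorem \ref{thm:2}}
A function $\phi\in V$ lies in $\Ker\mathcal{H}_{f_0}$ if and only if
\begin{align}\label{eq:kernel}
\phi=f_0\big(\psi-\av\psi\big),\qquad\psi=\sum_{i=1}^3\alpha_i\,m_i^TQ_i[\phi]m_i.
\end{align}

(i) Suppose that $N=V_k\cap\Ker\mathcal{H}_{f_0}$ has dimension at least two, and put $e=e_k$. For $\phi\in N$, the matrix $Q_i[\phi]$ vanishes except for one pair of off-diagonal entries, so that $n^TQ_i[\phi]n=2y_iY_k$ for some $y\in\Lambda$. By \eqref{eq:kernel} the map $\phi\mapsto y$ is injective on $N$, hence onto $\Lambda$. Since $2\mathcal{C}(y)=\int\phi^2/f_0$, it follows that $\alpha$ is attractive.

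Fix any labelling, and renumber the coordinate axes so that $\lambda_1\ge\lambda_2\ge\lambda_3$, still writing $e=e_k$. Choose $\phi\in N$ with $y_1=1$ and $\alpha_2y_2=\alpha_3y_3$. The identities \eqref{eq:field} and \eqref{eq:QAB} are linear in the $Q_i$. Applied to the $Q_i[\phi]$, they give $\phi=2cY_kf_0$, and so $1=y_1=2c\av{Y_k^2}$. By \eqref{eq:var},
\begin{align}\label{eq:top}
\av{Y_j^2}\le\frac1{2c}=\av{Y_k^2}\qquad\text{for all }j.
\end{align}

We claim that $e$ belongs to an extreme eigenvalue of $B$. Otherwise $k=2$ and $\lambda_1>\lambda_2>\lambda_3$. We may assume $\mu\ge0$. The first row of \eqref{eq:system} holds with $x=0$, by the same computation, and gives
$$\Big(\frac1c-2\av{Y_3^2}\Big)(a_1-a_2)<0.$$
Thus $a_1<a_2$, and $2(a_2-a_1)+(\lambda_2-\lambda_1)\ell_3>0$. Lemma \ref{lem:compare} gives $\av{Y_1^2}>\av{Y_2^2}$, contrary to \eqref{eq:top}. This proves the claim for every labelling.

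Now choose a labelling satisfying \eqref{eq:label}. As before, $e$ belongs to the largest eigenvalue of both $A_1-A_2$ and $A_1-A_3$. By the claim, after exchanging $m_2$ and $m_3$ if necessary, we may take $e=e_1$. The numbers
$$d_l=e_1^T(A_1-A_l)e_1-e_3^T(A_1-A_l)e_3,\qquad l=2,3,$$
are nonnegative, and
$$2(a_1-a_3)=d_2+d_3,\qquad\lambda_1-\lambda_3=d_3-d_2.$$
If $B\ne0$, then $d_2+d_3>0$. If $B=0$, then $A\ne0$ because $f_0\not\equiv1$, and we can order $e_2,e_3$ so that again $d_2+d_3>0$. Since $|\ell_2|<1$, we get $2(a_1-a_3)+(\lambda_1-\lambda_3)\ell_2>0$. Lemma \ref{lem:compare} gives $\av{Y_3^2}>\av{Y_1^2}$, contrary to \eqref{eq:top}. This proves (i).

\medskip
(ii) Constants in this part depend only on $\hat\alpha$. A global minimizer exists and is stable. Let $f_0$ be any stable critical point; by Theorem \ref{thm:1} we may take it to be diagonal. In Lemma \ref{lem:stable} we have $\sigma_1\ge\frac13$, so $\sigma_2\le3/c=O(\beta^{-1})$ for every labelling. Each $\av{m_i\otimes m_i}$ is thus within $O(\beta^{-1})$ of some $e_j\otimes e_j$, and their sum is $\Id$. Let $X_{ij}(P)=(m_i\cdot e_j)^2$. After permuting the coordinate axes,
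\begin{align}\label{eq:near}
\av{X}=\Id+O(\beta^{-1}).
\end{align}
By \eqref{eq:EL}, the matrix $\av X$ determines $f_0$ and is a fixed point of the map
$$\Phi(q)=\frac{\int Xe^{\beta U_q}\,\ud P}{\int e^{\beta U_q}\,\ud P},\qquad U_q=\sum_{i,j}\hat\alpha_iq_{ij}X_{ij},\qquad q\in\mathbb{R}^{3\times3}.$$

The function $d(P)=\sum_i(1-X_{ii})$ is comparable to the squared distance from $P$ to the four diagonal rotations, and $|X_{ij}-\delta_{ij}|\le d$. Since $\hat\alpha$ is attractive, there is $\kappa>0$ with
$$U_{\Id}(\Id)-U_{\Id}(P)=\frac12\sum_i\hat\alpha_i|m_i\otimes m_i-e_i\otimes e_i|^2\ge2\kappa\,d(P).$$
Hence $\kappa d\le U_q(\Id)-U_q\le Kd$ for some $K$ and all $q$ in a fixed ball $\mathcal{B}$ around $\Id$. The entries of $D\Phi(q)$ are covariances of the $X_{ij}$ multiplied by numbers $\beta\hat\alpha_i$. Therefore, on $\mathcal{B}$,
$$\|D\Phi\|\le K'\beta\,\frac{\int d^2e^{-\beta\kappa d}\,\ud P}{\int e^{-\beta Kd}\,\ud P}=O(\beta^{-1}).$$
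For large $\beta$ the map $\Phi$ has at most one fixed point in $\mathcal{B}$. By \eqref{eq:near}, $f_0$ is unique up to rotation. It is biaxial, since $\mathcal{R}_kf_0=0$ would make two columns of $\av X$ equal.

If $\phi\in V_0\cap\Ker\mathcal{H}_{f_0}$, the $Q_i[\phi]$ are diagonal, and \eqref{eq:kernel} shows that $\xi=\int X\phi\,\ud P$ satisfies $\xi=D\Phi(\av X)\xi$. So $\xi=0$ and $\phi=0$. By (i), $\Ker\mathcal{H}_{f_0}=V^\top$. Finally, $\mathcal{H}_{f_0}$ is nonnegative and differs from a coercive operator by one of finite rank. It is therefore coercive on the orthogonal complement of its kernel.\qed

\subsection{Proof of Theorem \ref{thm:3}}
We first work at zero temperature. The moments $p$ and $Q_i$ are continuous on the weakly compact set of probability measures $\nu$ on $SO(3)$. Consider the closed subsets
$$\mathcal{S}=\{\nu:p\times Q_1p=0\},\qquad\mathcal{T}=\{\nu:Q_2=2Q_1\}.$$
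On $\mathcal{T}$ we have $Q_3=-3Q_1$. The matrices $M_i=Q_i+\frac13\Id$ are positive semidefinite, so the eigenvalues of $Q_1$ lie in $[-\frac16,\frac19]$. They have sum zero, and the vertices of the resulting hexagon are the permutations of $(\frac19,\frac1{18},-\frac16)$. Thus $|Q_1|^2\le\frac7{162}$ on $\mathcal{T}$, with equality exactly when, in some frame,
\begin{align}\label{eq:M}
M_1=\diag\big(\tfrac49,\tfrac7{18},\tfrac16\big),\quad M_2=\diag\big(\tfrac59,\tfrac49,0\big),\quad M_3=\diag\big(0,\tfrac16,\tfrac56\big).
\end{align}

Let $\nu\in\mathcal{S}$ satisfy \eqref{eq:M}, and write $n=m_1$. We claim that $|p|^2\le\frac7{18}=\frac{63}{162}$. The vector $p$ lies on a coordinate axis. For the second and third axes, the claim follows from the Cauchy--Schwarz inequality. For the first, note that $m_2\cdot e_3=m_3\cdot e_1=0$ almost surely. The first and third rows of $P$ are orthogonal, so $n_1n_3=0$ almost surely. Since $\nu(n_3\ne0)\ge\frac16$, we get
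$$|p|^2\le\tfrac49\,\nu(n_1\neq0)\le\tfrac49\cdot\tfrac56<\tfrac7{18}.$$

On the other hand, let $\nu_*$ give mass $\frac49$ to the identity, and mass $\frac5{18}$ to each of the two rotations with
$$m_1=\Big(0,\sqrt{\tfrac7{10}},\pm\sqrt{\tfrac3{10}}\Big),\qquad m_2=e_1.$$
Then $\nu_*$ satisfies \eqref{eq:M}, and its polarization has $|p|^2=\frac{16}{81}+\frac{25}{81}\cdot\frac7{10}=\frac{67}{162}$.

If $F$ and $G\ge0$ are continuous on a compact set and $F<b$ on $\{G=0\}$, then $F-KG<b$ everywhere for large $K$. We apply this with $b=\frac{65}{162}$, first on $\mathcal{S}\cap\mathcal{T}$ and then on $\mathcal{S}$. It yields $K_1,K_2>0$ such that
$$\mathcal{E}:=|p|^2-K_1\Big(\frac7{162}-|Q_1|^2\Big)-K_2|Q_2-2Q_1|^2<\frac{65}{162}\qquad\text{on }\mathcal{S}.$$
Since $\mathcal{E}(\nu_*)=\frac{67}{162}$, mollifying $\nu_*$ gives a smooth density $f_*$ with $\mathcal{E}(f_*)>\frac{66}{162}$.

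Take $\gamma=\beta$ and $\mathcal{C}(y)=\beta K_1y_1^2-\beta K_2(y_2-2y_1)^2$. Then $\mathcal{A}_\gamma=\int f\log f-\frac\beta2\mathcal{E}$ up to an additive constant. As $\int f\log f\ge0$, for large $\beta$ we have
$$\mathcal{A}_\gamma[f_*]<\inf\{\mathcal{A}_\gamma[f]:f\,\ud P\in\mathcal{S}\}.$$
The moments are bounded, so this strict inequality persists for nearby $(\alpha,\gamma)$. For these coefficients every global minimizer has $p\times Q_1p\ne0$. It has no two-fold axis, because such an axis would contain $p$ and be an eigendirection of $Q_1$.

It remains to show that the order tensors of a minimizer do not commute; this step is from \cite{XZ1}. Suppose they are diagonal. By the Euler--Lagrange equation and the first part of the proof of Lemma \ref{lem:marginal}, which does not use attractiveness, $n$ has density $w(n)e^{\gamma p\cdot n}$ with $w$ even. Averaging over signs gives, for $j\ne k$,
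$$0=\av{n_jn_k}=\big\langle|n_jn_k|\tanh(\gamma p_j|n_j|)\tanh(\gamma p_k|n_k|)\big\rangle.$$
Hence $p_jp_k=0$. So $p$ lies on a coordinate axis and $p\times Q_1p=0$, a contradiction.\qed

\section*{Appendix}
We first prove the part of the theorem of Xu and Zhang \cite{XZ2} that was used above.

\begin{proof}[Proof of Proposition \ref{prop:XZ}(i)]
Since $\alpha$ is not attractive, $\mathcal{C}\le0$ on some line $\{y\in\Lambda:\zeta\cdot y=0\}$. Let $f$ be a critical point, rotated so that $\sum\zeta_iQ_i$ is diagonal. Then $\tilde f(P)=f(J_kP)$ is also a critical point, with order tensors $J_kQ_iJ_k$. Thus $\sum\zeta_iQ_i[f-\tilde f]=0$, and \eqref{eq:EL} gives
$$\int(f-\tilde f)(\log f-\log\tilde f)\,\ud P=\sum_i\alpha_i\big|Q_i[f-\tilde f]\big|^2\le0.$$
Hence $f=\tilde f$. Each $Q_i$ commutes with $J_1,J_2,J_3$ and is therefore diagonal.
\end{proof}

\begin{proof}[Proof of the claims in Remark \ref{rem:1}]
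Global minimizers exist, because sublevel sets of the entropy are weakly compact in $L^1$ and the moments are weakly continuous. Let $f$ be a local minimizer, and let $f^\sharp$ be the right side of \eqref{eq:EL}. By convexity of the entropy,
$$\mathcal{A}[(1-t)f+tf^\sharp]-\mathcal{A}[f]\le-t\int f\log\frac f{f^\sharp}\,\ud P+O(t^2)\qquad\text{as }t\downarrow0.$$
So $f=f^\sharp$. Expanding along bounded $\phi\in V$, which are dense, shows that $f$ is stable. A local minimizer of the bulk energy comes from an $L^1$-local minimizer of $\mathcal{A}$, since the moments are continuous in $L^1$. The proofs of existence and of the Euler--Lagrange equation also apply to $\mathcal{A}_\gamma$, and to minimization among densities invariant under a symmetry of the kernel.

Now let $\alpha_1=\alpha_2=\alpha_3>5$. Let $R$ be the rotation by $\pi/3$ about $e_3$, and put $T(m_1,m_2,m_3)=(Rm_2,Rm_3,Rm_1)$. A minimizer $f$ among $T$-invariant densities is a critical point, and $Q_i=RQ_{i+1}R^T$ with indices modulo $3$. Each $Q_i$ commutes with $R^3=J_3$. The three numbers $e_3^TQ_ie_3$ are equal and have sum zero, so $Q_ie_3=0$. Thus $Q_1$ and $Q_2$ are trace free matrices on $e_3^\perp$ whose principal axes differ by $\pi/3$, and they commute only if $f\equiv1$.

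To exclude this, let $S_3=\diag(1,-1,0)$, $S_2=RS_3R^T$ and $S_1=RS_2R^T$. Then $\sum S_i=0$, and $\phi=\sum m_i^TS_im_i$ belongs to $V$ and is $T$-invariant. For trace free symmetric $S$, the tensor $Q_i[m_j^TSm_j]$ equals $\frac2{15}S$ if $i=j$ and $-\frac1{15}S$ otherwise. Hence $Q_i[\phi]=S_i/5$, and the second variation at $f\equiv1$ in the direction $\phi$ is $(\frac15-\frac{\alpha_1}{25})\sum|S_i|^2<0$.
\end{proof}

\end{document}
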